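\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\E{\mathbb{E}}
\def\U{\mathrm{U}}\def\GL{\mathrm{GL}}\def\B{\mathrm{B}}\def\ri{\mathrm{i}}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}
\def\red{\mathrm{red}}\def\GH{\mathrm{GH}}\def\bb{\mathbf{b}}
\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cH{\mathcal{H}}\def\cI{\mathcal{I}}
\def\cA{\mathcal{A}}\def\cE{\mathcal{E}}\def\cR{\mathcal{R}}
\def\fH{\mathfrak{H}}\def\gl{\mathfrak{gl}}\def\fu{\mathfrak{u}}\def\fb{\mathfrak{b}}

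\begin{document}

\begin{center}
{\Large\bf The real trigonometric spin RS model: all integrals of motion\\[2pt]
and a global canonical map to the Gibbons--Hermsen model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fairon, Feh\'er and Marshall derived the real trigonometric spin Ruijsenaars--Schneider system by Hamiltonian reduction. They proved its degenerate integrability by finding a polynomial algebra of integrals with the required functional dimension. We show that this algebra is complete on the whole phase space, singular level sets included. Every smooth integral of motion is a smooth function of its generators, and every smooth function commuting with it is a smooth function of the traces of powers of the Lax matrix. Both statements also hold for polynomials, which confirms the expected form of the Poisson center. We give explicit action-angle variables and their exact range. We also construct an explicit global real-analytic symplectomorphism from the Gibbons--Hermsen phase space, which exponentiates the Lax matrix and thus identifies the two hierarchies.
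\end{abstract}

\tableofcontents

\section{Introduction}

Many-body systems of Calogero--Moser--Sutherland and Ruijsenaars--Schneider (RS) type have integrable extensions in which each particle carries a spin vector. The non-relativistic extensions are due to Gibbons and Hermsen \cite{GH}, and the relativistic ones to Krichever and Zabrodin \cite{KZ}. They have more constants of motion than Liouville integrability requires, and it is natural to ask for all of them.

In the holomorphic setting, the Hamiltonian structure of the spin RS models was studied in \cite{Kri,AF,CF,AO}, and recently through Coulomb branches \cite{AH}. The real trigonometric model was treated by Fairon, Feh\'er and Marshall \cite{FFM}. Fix $n\geq1$, $d\geq2$, $\gamma>0$, and put $\kappa=e^{2\gamma}$. Their phase space is $\cM_\red=\cN/\U(n)$, where $\cN$ consists of the triples $(g,L,v)$ with $g$ unitary, $L$ positive definite, $v=(v_1,\dots,v_d)\in\C^{n\times d}$ and
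\be
\kappa\,g^{-1}Lg=L+vv^\dagger.
\label{con}\ee
The eigenvalues of $g$ are the particle positions, and $\cH=(\kappa-1)\tr L$ generates the Krichever--Zabrodin equations. Consider on $\cM_\red$ the functions $h_k=\tr L^k$ and the algebras
\be
\fH=\R[h_1,\dots,h_n],\qquad
\cI=\fH\bigl[\Re(v_\beta^\dagger L^kv_\alpha),\,\Im(v_\beta^\dagger L^kv_\alpha)\mid 1\le\alpha,\beta\le d,\ 0\le k<n\bigr].
\label{alg}\ee
The final theorem of that paper \cite[Theorem 6.7]{FFM} states that $\fH$ and $\cI$ have functional dimensions $n$ and $2nd-n$, and so form a degenerate integrable system. Such a count concerns generic points. It does not determine the algebra of all integrals, nor the Poisson center of $\cI$, which was expected there to equal $\fH$. Later results on related reduced systems establish integrability on dense open subsets \cite{FF} or in a stratified sense \cite{MZ}.

In this paper we determine both algebras. For every $f\in C^\infty(\cM_\red)$ we prove that
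\be
\begin{aligned}
\{f,\cH\}=0\quad&\Longleftrightarrow\quad f\text{ is a smooth function of the generators of }\cI,\\
\{f,\cI\}=0\quad&\Longleftrightarrow\quad f\text{ is a smooth function of }h_1,\dots,h_n,
\end{aligned}
\label{main}\ee
and that the same holds with `polynomial' in place of `smooth'. The difficulty lies at the points where eigenvalues of $L$ coincide or have ratio $\kappa$.

We also address the global structure of the system, raised as an open problem in \cite[Section 7]{FFM}. We describe $\cM_\red$ globally in terms of $g$ and $v$, and construct action-angle variables whose actions fill an explicit convex polyhedron. These variables lead to a real-analytic symplectomorphism $\Psi$ from the \emph{entire} Gibbons--Hermsen phase space onto $\cM_\red$, given by closed formulae, under which $L=e^J$ for the Gibbons--Hermsen Lax matrix $J$. Hence the relativistic and the non-relativistic flows belong to a single hierarchy.

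Several of the ideas used here come from earlier work. Our actions are of Gelfand--Tsetlin type \cite{GS}. The corresponding commuting Hamiltonians and their flows were found in the holomorphic case by Chalykh and Fairon \cite{CF}. For $d=1$, the global action-angle picture is due to Ruijsenaars \cite{Ru}; see also \cite{FK}. The linearization theory of Poisson--Lie actions \cite{Al,AMW} suggests that a map like $\Psi$ should exist. Matching additive with multiplicative Gelfand--Tsetlin variables is the method by which Alekseev and Meinrenken \cite{AM} built a Ginzburg--Weinstein diffeomorphism; see \cite{Xu} for an explicit expression of their map. Composite function theorems were applied to Poisson commutants by Karshon and Lerman \cite{KL} and by Knop \cite{Kn}. Their setting is that of a Hamiltonian compact group action, whereas here the integrals do not come from such an action.

The paper is organized as follows. Section \ref{sec:P} presents the two phase spaces and a family of flows on them. Section \ref{sec:AA} gives the action-angle variables (Theorem \ref{Th:AA}), and Section \ref{sec:GH} constructs $\Psi$ (Theorem \ref{Th:GH}). Section \ref{sec:Pol} treats the polynomial integrals (Theorem \ref{Th:pol}). The statement \eqref{main} is proved in Section \ref{sec:Sm} as Theorem \ref{Th:smooth}, with one algebraic step deferred to Appendix \ref{sec:A}. Section \ref{sec:Con} lists some remaining questions.

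\medskip
\noindent\textbf{Note on conventions.} Hamiltonian vector fields are defined by $dH=\Omega(\,\cdot\,,X_H)$. Eigenvalues of Hermitian matrices are listed in decreasing order, and $P_t(A)$ is the spectral projector of $A$ at $t$. The `entries' of a Hermitian $m\times m$ matrix are its $m^2$ real coordinates. A complex $m\times m$ matrix is \emph{regular} if its centralizer has dimension $m$. We call $V\in\C^{n\times d}$ \emph{cyclic} for $A$ if the columns of the matrices $A^kV$, $k\geq0$, span $\C^n$. Functions on $\cM_\red$ are identified with invariant functions on $\cN$.

\section{The two reduced systems and their commuting flows}\label{sec:P}

\subsection{The spin RS phase space}

We recall what we need from \cite[Sections 2 and 3]{FFM}. Let $\B(n)$ be the group of upper triangular matrices with positive diagonal. Its Lie algebra $\fb$ and the algebra $\fu=\fu(n)$ are complementary in $\gl_n(\C)$, and both are isotropic for $\langle X,Y\rangle=\Im\tr XY$. The unreduced phase space is the symplectic product of the Heisenberg double $\U(n)\times\B(n)$, with points $(g,b)$, and $d$ copies of $\C^n$, with points $z_1,\dots,z_d$. Define $\bb(z)\in\B(n)$ by $\bb(z)\bb(z)^\dagger=1+zz^\dagger$, and set
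\[
B_0=b,\qquad B_\alpha=B_{\alpha-1}\bb(z_\alpha),\qquad v_\alpha=B_{\alpha-1}z_\alpha,\qquad L=bb^\dagger.
\]
Then $(g,L,v)$ are global variables, and
\be
L_\alpha:=B_\alpha B_\alpha^\dagger=L+v_1v_1^\dagger+\dots+v_\alpha v_\alpha^\dagger,\qquad 0\le\alpha\le d.
\ee
We use the following three facts.
\begin{enumerate}
\item[(F1)] The gauge action $(g,L,v)\mapsto(\eta g\eta^{-1},\eta L\eta^{-1},\eta v)$ of $\U(n)$ on $\cN$ is free. The quotient $\cM_\red$ is a connected real-analytic symplectic manifold of dimension $2nd$. Its form $\Omega_\red$ is induced by the unreduced one, and the flows of invariant Hamiltonians project to the reduced flows.
\item[(F2)] Let $X\in\fu$. Then $\langle X,\{F,b\}b^{-1}\rangle$ is the derivative of $F$ along $\dot g=Xg$, $\dot b=Xb-b(b^{-1}Xb)_\fu$. On $\C^n$, $\langle X,\{F,\bb\}\bb^{-1}\rangle$ is the derivative of $F$ along $\dot z=Xz$, for which $\dot\bb=X\bb-\bb(\bb^{-1}X\bb)_\fu$.
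\item[(F3)] Entrywise complex conjugation of $(g,L,v)$ reverses the symplectic form. This is read off from the formulae for the forms in \cite[\S2.1 and Proposition 2.1]{FFM}.
\end{enumerate}

The constraint \eqref{con} is a Stein equation for $L$. Its standard solution gives a first global model, and answers the question in \cite[Remark 3.10]{FFM}.

\begin{proposition}\label{Pr:cyc}
A triple $(g,L,v)$ with $g\in\U(n)$ lies in $\cN$ if and only if $v$ is cyclic for $g$ and $L=\sum_{k\geq1}\kappa^{-k}g^kvv^\dagger g^{-k}$. For $g=\diag(Q_1,\dots,Q_n)$, cyclicity means that the rows of $v$ belonging to any one value of $Q_j$ are linearly independent. In particular, at most $d$ particles can meet.
\end{proposition}

\begin{proof}
The series is the unique fixed point of the contraction $L\mapsto\kappa^{-1}g(L+vv^\dagger)g^{-1}$. It is positive semidefinite, and its kernel is the orthogonal complement of the span of the $g^kv_\alpha$. This span is the sum of the ranges of $Pv$, where $P$ runs over the spectral projectors of $g$.
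\end{proof}

\subsection{The Gibbons--Hermsen phase space}

Consider triples $(g,J,w)$ with $g\in\U(n)$, $J$ Hermitian and $w=(w_1,\dots,w_d)\in\C^{n\times d}$. Equip this space with the symplectic form
\be
\frac1{2\ri}\,d\tr(J\,dg\,g^{-1})+\frac\ri2\sum_{j,\alpha}dw_{j\alpha}\wedge d\overline w_{j\alpha},
\label{Om0}\ee
which is also reversed by complex conjugation. Put $J_\alpha=J+w_1w_1^\dagger+\dots+w_\alpha w_\alpha^\dagger$. The gauge action has the moment map $\frac12(J_d-g^{-1}Jg)$, and $\cM_\GH$ is the reduction defined by
\be
g^{-1}Jg+2\gamma=J+ww^\dagger.
\label{conGH}\ee
The action on this level set is free. Indeed, suppose that $\eta$ fixes $(g,J,w)$. The range of $\eta-1$ is invariant under $g$ and $J$ and is orthogonal to the $w_\alpha$, so the trace of \eqref{conGH} over it shows that it is zero. Thus $\cM_\GH$ is a real-analytic symplectic manifold. For regular $g=\diag(e^{\ri q_j})$ and $J_{jj}=2p_j$, one finds the Gibbons--Hermsen Hamiltonian
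\[
\cH_\GH:=\frac18\tr J^2=\frac12\sum_jp_j^2+\frac1{32}\sum_{j\neq k}\frac{|(ww^\dagger)_{jk}|^2}{\sin^2\frac{q_j-q_k}2}.
\]

\subsection{The flows}

\begin{lemma}\label{L:flow}
Let $0\le\alpha<d$ and $\varphi\in C^\infty(\R)$. The flow of $H=\frac12\tr\varphi(\log L_\alpha)$ is
\be
(g,L,v)\mapsto(\eta g,\ \eta L\eta^{-1},\ \eta v_1,\dots,\eta v_\alpha,\ v_{\alpha+1},\dots,v_d),\qquad
\eta=e^{\ri t\varphi'(\log L_\alpha)}.
\label{flow}\ee
The flow of $\frac12\tr\varphi(J_\alpha)$ on the variables $(g,J,w)$ has the same form, with $\eta=e^{\ri t\varphi'(J_\alpha)}$.
\end{lemma}

\begin{proof}
Put $X=\ri\varphi'(\log L_\alpha)$ and $X_\beta=(B_{\beta-1}^{-1}XB_{\beta-1})_\fu$. Since $dH=\langle X,dB_\alpha B_\alpha^{-1}\rangle$, the Leibniz rule gives
\[
\{F,H\}=\langle X,\{F,b\}b^{-1}\rangle+\sum_{\beta=1}^\alpha\langle X_\beta,\{F,\bb(z_\beta)\}\bb(z_\beta)^{-1}\rangle.
\]
By (F2), $\dot g=Xg$ and $\dot b=Xb-bX_1$, so $\dot L=[X,L]$. Moreover, $\dot z_\beta=X_\beta z_\beta$ for $\beta\le\alpha$, while the other $z_\beta$ are constant. Because $\B(n)$ normalizes $\fb$, we have $(\bb(z_\beta)^{-1}X_\beta\bb(z_\beta))_\fu=X_{\beta+1}$. Induction then gives $\dot B_\beta=XB_\beta-B_\beta X_{\beta+1}$ for $\beta\le\alpha$, and hence $\dot v_\beta=Xv_\beta$ for $\beta\le\alpha$. Finally, $B_\alpha^{-1}XB_\alpha=\ri\varphi'(\log B_\alpha^\dagger B_\alpha)$ lies in $\fu$, so $\dot B_\alpha=0$. Therefore $X$ and the $v_\beta$ with $\beta>\alpha$ are constant.

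The second statement holds because $\frac12J_\alpha$ is the moment map, for \eqref{Om0}, of the $\U(n)$ action appearing in \eqref{flow}.
\end{proof}

\section{Action-angle variables}\label{sec:AA}

\subsection{Rank one perturbations}

The eigenvalues $a$ of a Hermitian matrix $A$ and $a'$ of $A'=A+ww^\dagger$, with $w\in\C^n$, interlace: $a'_1\geq a_1\geq a_2'\geq\dots\geq a'_n\geq a_n$. For strictly interlacing $a,a'$, define positive vectors $r(a,a')$, $r'(a,a')$ and a matrix $C(a,a')$ by
\be
r_j^2=\frac{\prod_k(a'_k-a_j)}{\prod_{k\neq j}(a_k-a_j)},\qquad
(r'_k)^2=\frac{\prod_j(a'_k-a_j)}{\prod_{j\neq k}(a'_k-a'_j)},\qquad
C_{jk}=\frac{r_jr'_k}{a'_k-a_j}.
\label{rC}\ee
The next lemma is classical.

\begin{lemma}\label{L:rank1}
Let $a,a'$ interlace strictly, and let $A$ have eigenvalues $a$. Then $A'$ has eigenvalues $a'$ if and only if $A=E\diag(a)E^\dagger$ and $w=Er$ for some unitary $E$, which is unique. In this case $E'=EC$ is the unique unitary matrix with $A'=E'\diag(a')E'^\dagger$ and $w=E'r'$. In particular, $C$ is orthogonal.
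\end{lemma}

\begin{proof}
Compare residues in
\[
\frac{\det(t-A')}{\det(t-A)}=1-w^\dagger(t-A)^{-1}w,\qquad
\frac{\det(t-A)}{\det(t-A')}=1+w^\dagger(t-A')^{-1}w.
\]
The first identity shows that $A'$ has eigenvalues $a'$ exactly when the components of $w$ in an orthonormal eigenbasis of $A$ have moduli $r_j$. The second gives the moduli $r'_k$ in an eigenbasis of $A'$. Positivity of the components fixes $E$ and $E'$. Then $E^\dagger(A'-A)E'=rr'^T$ gives $E^\dagger E'=C$.
\end{proof}

\subsection{The action-angle map}

Let $\lambda^\alpha=(\lambda^\alpha_1,\dots,\lambda^\alpha_n)$ be the eigenvalues of $\log L_\alpha$. By \eqref{con} and interlacing, $\lambda=(\lambda^0,\dots,\lambda^{d-1})$ takes values in the polyhedron $\Delta\subset\R^{nd}$ defined by
\be
\lambda^{\alpha+1}_1\geq\lambda^\alpha_1\geq\lambda_2^{\alpha+1}\geq\dots\geq\lambda^{\alpha+1}_n\geq\lambda^\alpha_n\quad(0\le\alpha<d),\qquad\lambda^d_j:=\lambda^0_j+2\gamma.
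\label{Delta}\ee
Its interior $\Delta^\circ$ is given by the strict inequalities, and contains the point $\lambda_j^\alpha=2\gamma(\alpha/d-j)$. Let $\cM^\circ\subset\cM_\red$ and $\cN^\circ\subset\cN$ be the inverse images of $\Delta^\circ$. On them we define
\be
\theta^\alpha_j=\arg\bigl(v_{\alpha+1}^\dagger P^\alpha_jv_\alpha\bigr)\quad(0\le\alpha<d),\qquad v_0:=gv_d,
\label{theta}\ee
where $P^\alpha_j$ projects on the $j$-th eigenline of $L_\alpha$. The same formulae, with $J_\alpha$ and $w_\alpha$ in place of $\log L_\alpha$ and $v_\alpha$, define $\lambda$, $\theta$ and $\cM_\GH^\circ$.

\begin{theorem}\label{Th:AA}
The map $\lambda:\cM_\red\to\R^{nd}$ is proper and its image is $\Delta$. The open set $\cM^\circ$ is dense, and $(\lambda,\theta):\cM^\circ\to\Delta^\circ\times\T^{nd}$ is a real-analytic diffeomorphism under which
\be
\Omega_\red=\frac12\sum_{\alpha=0}^{d-1}\sum_{j=1}^nd\lambda^\alpha_j\wedge d\theta^\alpha_j.
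\label{Darboux}\ee
Likewise, $(\lambda,\theta)$ maps $\cM_\GH^\circ$ diffeomorphically onto $\Delta^\circ\times\T^{nd}$, and the symplectic form of $\cM_\GH$ is given there by the same formula.
\end{theorem}

\begin{proof}
Put $y^\alpha_j=e^{\lambda^\alpha_j}$, $C_\alpha=C(y^\alpha,y^{\alpha+1})$ and $\Theta_\alpha=\diag(e^{\ri\theta_j^\alpha})$. At a point of $\cN^\circ$, Lemma \ref{L:rank1} applied to $(L_\alpha,v_{\alpha+1})$ gives unitary matrices $E_\alpha$ and $E'_{\alpha+1}=E_\alpha C_\alpha$, for $0\le\alpha<d$. Set $E_0'=gE_d'$. Then $E_\alpha$ and $E'_\alpha$ both diagonalize $L_\alpha$, and the vectors $E_\alpha^\dagger v_{\alpha+1}$ and $E_\alpha'^\dagger v_\alpha$ are positive. Hence the angles are well defined and $E'_\alpha=E_\alpha\Theta_\alpha$. In the unique gauge with $E_0=1$, we obtain
\be
\begin{gathered}
L=\diag(y^0),\qquad
v_{\alpha+1}=C_0\Theta_1^{-1}\cdots C_{\alpha-1}\Theta_\alpha^{-1}\,r(y^\alpha,y^{\alpha+1}),\\
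g=\Theta_0C_{d-1}^T\Theta_{d-1}\cdots C_1^T\Theta_1C_0^T.
\end{gathered}
\label{inverse}\ee
Conversely, by Lemma \ref{L:rank1} these formulae give a point of $\cN^\circ$ with any prescribed $(\lambda,\theta)\in\Delta^\circ\times\T^{nd}$. Both maps are real-analytic.

By Lemma \ref{L:flow}, the flow of $\frac12\lambda^\alpha_j$ is \eqref{flow} with $\eta=\exp(\ri tP_j^\alpha)$. For $\beta<\alpha$ it acts on $(L_\beta,v_\beta,v_{\beta+1})$ as the gauge transformation $\eta$, and for $\beta>\alpha$ it fixes this triple. It fixes $L_\alpha$ and $v_{\alpha+1}$ and sends $v_\alpha$ to $\eta v_\alpha$. Thus the Hamiltonian vector field of $\frac12\lambda^\alpha_j$ is $\partial/\partial\theta^\alpha_j$. The difference of the two sides of \eqref{Darboux} is therefore a closed form annihilated by all $\partial/\partial\theta_j^\alpha$, so it is pulled back from $\Delta^\circ$. Complex conjugation acts by $(\lambda,\theta)\mapsto(\lambda,-\theta)$, so it preserves this difference. By (F3) it also reverses it, and the difference vanishes. The argument so far applies to $\cM_\GH^\circ$ on replacing $y^\alpha$ by $\lambda^\alpha$.

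The complement of $\cM^\circ$ is the zero set of the product of the resultants of the characteristic polynomials of $L_\alpha$ and $L_{\alpha+1}$. This function is analytic and not identically zero, and $\cM_\red$ is connected. Hence $\cM^\circ$ is dense. The identity $\tr vv^\dagger=(\kappa-1)\tr L$ shows that $\lambda^0$ and $\lambda$ are proper. The image of $\lambda$ is thus closed, contains $\Delta^\circ$, and lies in $\Delta$.
\end{proof}

\begin{corollary}\label{C:spec}
The possible spectra of $L$ on $\cM_\red$ are exactly the sequences $y_1\geq\dots\geq y_n>0$ with $y_j\geq\kappa y_{j+d}$ for $1\le j\le n-d$. The level sets of $h=(h_1,\dots,h_n)$ in $\cN$ are compact and connected.
\end{corollary}

\begin{proof}
On $\Delta$ we have $\lambda_j^0\geq\lambda^d_{j+d}=\lambda^0_{j+d}+2\gamma$. Conversely, if a decreasing $\lambda^0$ obeys these inequalities, then $\lambda_j^\alpha=\min(\lambda_j^0+2\gamma,\lambda^0_{j-\alpha})$ satisfies \eqref{Delta}, where $\lambda^0_k=+\infty$ for $k\le0$.

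By density, the level set $\lambda^0=c$ in $\cM_\red$ is the intersection of the closures of the sets $\cM^\circ\cap\{|\lambda^0-c|<\varepsilon\}$, $\varepsilon>0$. Each of these sets is the product of a convex set and a torus. Their closures are compact, connected and nested, so the intersection is compact and connected. The same then holds in $\cN$, since $\U(n)$ is compact and connected.
\end{proof}

\section{The global canonical transformation}\label{sec:GH}

Theorem \ref{Th:AA} identifies $\cM_\GH^\circ$ with $\cM^\circ$. The variables $(\lambda,\theta)$ break down on the boundary of $\Delta$, but we now show that the identification extends analytically to the whole phase space.

Let $\psi$ be either $\exp$ on $\R$ or $\log$ on $(0,\infty)$. The divided difference $\psi[s,t]=(\psi(s)-\psi(t))/(s-t)$, with $\psi[s,s]=\psi'(s)$, is positive and analytic. Take $w\in\C^n$ and a Hermitian $A$ with spectrum in the domain of $\psi$, and put $A'=A+ww^\dagger$. Define
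\be
\begin{gathered}
\rho(s)=\frac{\det\psi[s,A']}{\det\psi[s,A]},\qquad\phi_\pm(s)=\sqrt{\psi'(s)\rho(s)^{\pm1}},\\
\widehat w=\phi_+(A)w,\qquad
u=\sum_{s,t}\frac{\phi_+(s)\phi_-(t)}{\psi[s,t]}\,P_s(A)P_t(A').
\end{gathered}
\label{step}\ee

\begin{lemma}\label{L:step}
The vector $\widehat w$ and the matrix $u$ are real-analytic, $\U(n)$ equivariant functions of $(A,w)$. The matrix $u$ is unitary, and
\be
\psi(A)+\widehat w\widehat w^\dagger=u\,\psi(A')\,u^{-1},\qquad\widehat w=u\,\phi_-(A')w.
\label{stepid}\ee
The maps $(A,w)\mapsto(\psi(A),\widehat w)$ for $\psi=\exp$ and $\psi=\log$ are inverse to each other.
\end{lemma}

\begin{proof}
Equivariance is clear. By the holomorphic functional calculus, $\phi_\pm(s)$ are jointly analytic in $(s,A,w)$. Near any given pair $(A,w)$ we have
\[
u=\frac1{(2\pi\ri)^2}\oint\!\!\oint\frac{\phi_+(s)\phi_-(t)}{\psi[s,t]}\,(s-A)^{-1}(t-A')^{-1}\,ds\,dt,
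\]
with fixed small contours around the two spectra. This proves analyticity, also at multiple eigenvalues.

It suffices to check the other claims on the dense set where the spectra $a,a'$ interlace strictly. Use $r,r',C,E,E'$ from Lemma \ref{L:rank1}, and let $\widehat r,\widehat r\,',\widehat C$ denote \eqref{rC} evaluated at $(\psi(a),\psi(a'))$. Dividing the products in \eqref{rC} factor by factor gives
\[
\widehat r_j=\phi_+(a_j)r_j,\qquad\widehat r\,'_k=\phi_-(a'_k)r'_k,\qquad
\widehat C_{jk}=\frac{\phi_+(a_j)\phi_-(a'_k)}{\psi[a_j,a'_k]}\,C_{jk}.
\]
Consequently $\widehat w=E\widehat r$ and $u=E\widehat CE'^\dagger$, which is unitary. Now Lemma \ref{L:rank1}, applied to $(\psi(A),\widehat w)$, gives \eqref{stepid}. Starting from $(\psi(A),E\widehat r\,)$, the same computation for the inverse function of $\psi$ returns $(A,Er)=(A,w)$.
\end{proof}

Given $(g,J,w)$, apply \eqref{step} with $\psi=\exp$ to each pair $(J_{\alpha-1},w_\alpha)$, and call the results $\widehat w_\alpha$ and $u_\alpha$. Put $U_0=1$, $U_\alpha=u_1\cdots u_\alpha$, and
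\be
\Psi(g,J,w)=\bigl(gU_d^{-1},\ e^J,\ v\bigr)\qquad\text{with}\qquad v_\alpha=U_{\alpha-1}\widehat w_\alpha.
\label{Psi}\ee

\begin{theorem}\label{Th:GH}
The map \eqref{Psi} induces a real-analytic symplectomorphism $\Psi:\cM_\GH\to\cM_\red$. It satisfies $\Psi^*\tr L_\alpha^k=\tr e^{kJ_\alpha}$ for all $\alpha$ and $k$. In particular,
\[
\Psi^*\cH=(\kappa-1)\tr e^J,\qquad\Psi^*\bigl(\tfrac18\tr(\log L)^2\bigr)=\cH_\GH.
\]
\end{theorem}

\begin{proof}
Induction on $\alpha$, using \eqref{stepid}, gives
\be
L_\alpha=U_\alpha e^{J_\alpha}U_\alpha^{-1}.
\label{LJ}\ee
By Lemma \ref{L:step}, we can recover $J=\log L$, then $w_1,U_1,w_2,U_2,\dots$, and finally $g$, analytically from arbitrary values of the right-hand side of \eqref{Psi}. So $\Psi$ is an equivariant analytic diffeomorphism of the unreduced spaces. For $\widetilde g=gU_d^{-1}$ we have $\kappa\widetilde g^{-1}L\widetilde g=U_d\exp(g^{-1}Jg+2\gamma)U_d^{-1}$. Comparing with \eqref{LJ}, we see that \eqref{con} is equivalent to \eqref{conGH}. Hence $\Psi$ induces a diffeomorphism of the reduced spaces, which preserves $\lambda$.

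By \eqref{step} and \eqref{stepid}, both $v_{\alpha+1}=U_\alpha\phi_+(J_\alpha)w_{\alpha+1}$ and $v_\alpha=U_\alpha\phi_-(J_\alpha)w_\alpha$ hold, where $\phi_\pm$ are the positive functions belonging to the respective steps. Similarly,
\[
v_0=\widetilde gv_d=g\,\phi_-(J_d)w_d=\phi_-(J+2\gamma)w_0.
\]
Therefore $\Psi$ multiplies each expression under the $\arg$ in \eqref{theta} by a positive number, and preserves $\theta$. By Theorem \ref{Th:AA}, it is symplectic on the dense set $\Psi^{-1}(\cM^\circ)=\cM_\GH^\circ$, and hence everywhere.
\end{proof}

\begin{remark}
Right multiplication of $w$ by $\U(d)$ is a Hamiltonian action on $\cM_\GH$ that preserves every $\tr J^k$. Through $\Psi$, the spin RS hierarchy acquires a global Hamiltonian $\U(d)$ symmetry.
\end{remark}

\section{Polynomial integrals of motion}\label{sec:Pol}

We first describe the two commutants on the dense set $\cM^\circ$.

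\begin{lemma}\label{L:gen}
Let $f\in C^\infty(\cM_\red)$.
\begin{enumerate}
\item[(i)] $\{f,\cH\}=0$ if and only if $f|_{\cM^\circ}$ is independent of $\theta^0$. In this case $f(\eta g,L,v)=f(g,L,v)$ on $\cN$ whenever $\eta$ is a unitary function of $L$.
\item[(ii)] $\{f,\cI\}=0$ if and only if $f|_{\cM^\circ}$ is a function of $\lambda^0$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow of $\cH$ translates $\theta^0$ with frequencies $2(\kappa-1)e^{\lambda_j^0}$, and these are rationally independent on a dense set. This gives the equivalence in (i). Such an $f$ commutes with every $h_k$, and the rest of (i) follows from \eqref{flow} with $\alpha=0$.

The elements of $\cI$ are independent of $\theta^0$, and $\cI$ has functional dimension $2nd-n$ by \cite[Theorem 6.7]{FFM}. So at generic points their differentials span the same space as those of the coordinates other than $\theta^0$. Commuting with these coordinates means that all partial derivatives of $f$ vanish except those with respect to $\lambda^0$. Since $\Delta^\circ$ is convex, (ii) follows.
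\end{proof}

\subsection{The complex variety of integrals}

Recall that the complex $m\times m$ matrices with a given characteristic polynomial form finitely many conjugacy classes. One of these is regular, of codimension $m$, and the others have codimension at least $m+2$. The differentials of $\tr x,\dots,\tr x^m$ are independent at regular $x$. The next lemma will be used twice.

\begin{lemma}\label{L:desc}
Let $\E$ be a complex vector space and $x,x':\E\to\gl_m(\C)$ polynomial maps. Suppose that the equations $\tr x^k=\tr x'^k$, $1\le k\le m$, are homogeneous of positive degree for a positive grading of $\E$, and let $Z$ be the scheme they define. Let $Z^\circ\subset Z$ be an open subset on which $x,x'$ are regular and the equations have independent differentials. Assume that $\dim(Z\setminus Z^\circ)\le\dim\E-m-2$.

Then $\C[Z]$ is a normal domain, and
\[
\widetilde Z^\circ=\{(g,p)\in\GL_m(\C)\times Z^\circ\mid x(p)=gx'(p)g^{-1}\}
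\]
is smooth and irreducible of dimension $\dim\E$. Every regular function on $\widetilde Z^\circ$ annihilated by the vector fields $\dot g=x^kg$, $k\geq0$, is pulled back from $\C[Z]$.
\end{lemma}

\begin{proof}
Every component of $Z$ has dimension at least $\dim\E-m$. Hence $Z$ is a complete intersection which is smooth outside codimension two, and it is normal by Serre's criterion. As a cone it is connected, so $\C[Z]$ is a domain.

For regular $x'$, the map $(g,x')\mapsto(gx'g^{-1},x')$ is a smooth surjection onto the variety of pairs of regular matrices with equal characteristic polynomials. Its fibers are cosets of the connected $m$-dimensional groups of invertible polynomials in $x=gx'g^{-1}$. The map $\widetilde Z^\circ\to Z^\circ$ is a base change of this map. This gives the properties of $\widetilde Z^\circ$, and shows that a function as in the statement descends to $Z^\circ$. It extends to $Z$ by normality.
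\end{proof}

Take $\E=\gl_n(\C)\times\C^{n\times d}\times\C^{d\times n}$, with points $(L,V,W)$ and degrees $(2,1,1)$. Put $x=L$ and $x'=\kappa^{-1}(L+VW)$, and write $Y$ for the resulting scheme $Z$. Let $Y^\circ\subset Y$ be the subset where $x,x'$ are regular and $V$ is cyclic for $L$.

\begin{proposition}\label{Pr:Y}
The pair $(Y,Y^\circ)$ satisfies the hypotheses of Lemma \ref{L:desc}, and $h:Y^\circ\to\C^n$ is a submersion.
\end{proposition}

\begin{proof}
On the set of cyclic triples, the map $(L,V,W)\mapsto(L,L+VW)$ is transversal to every product of two conjugacy classes. Indeed, a conormal vector to such a product is a pair $(A,A')$ with $[A,L]=[A',L+VW]=0$. If it annihilates the image of the differential, then $A'=-A$ and $AV=0$, and cyclicity gives $A=0$.

It follows that the two characteristic polynomials define a submersion to $\C^{2n}$ at the points of $Y^\circ$. This gives the independence of the equations and the claim about $h$. It also follows that
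\be
\dim\{\text{cyclic triples with both characteristic polynomials fixed}\}\le n^2+2nd-2n,
\label{dim}\ee
and that the bound drops by two if $x$ or $x'$ is required to be non-regular. Put $\delta=\dim\E-n=n^2+2nd-n$. Letting the characteristic polynomial of $L$ vary, we find that the cyclic points of $Y\setminus Y^\circ$ form a set of dimension at most $\delta-2$.

Now suppose that $V$ generates under $L$ a subspace of dimension $m=n-r$, with $r\geq1$. In an adapted basis,
\[
L=\begin{pmatrix}L_{11}&L_{12}\\0&L_{22}\end{pmatrix},\qquad V=\begin{pmatrix}V_1\\0\end{pmatrix},\qquad W=(W_1\ \ W_2),
\]
with $V_1$ cyclic for $L_{11}$. The eigenvalues of $L_{22}$ are shared by $L$ and $L+VW$, hence by $L$ and $\kappa L$. So the characteristic polynomial of $L$ lies on a hypersurface, and contributes $n-1$ parameters. Once it is fixed, there are finitely many choices for the characteristic polynomials of $L_{22}$, $L_{11}$ and $L_{11}+V_1W_1$. The subspace, $L_{12}$, $W_2$ and $L_{22}$ contribute $mr$, $mr$, $dr$ and $r^2-r$ parameters. By \eqref{dim}, the triple $(L_{11},V_1,W_1)$ contributes at most $m^2+2md-2m$. The total is $\delta-1-(d-1)r$, which is at most $\delta-2$ since $d\geq2$.
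\end{proof}

\subsection{The polynomial commutants}

Let $\cA$ be the algebra of functions on $\cM_\red$ that come from gauge invariant real polynomials in the real and imaginary parts of $g$, $L$ and $v$.

\begin{theorem}\label{Th:pol}
The commutant of $\cH$ in $\cA$ is $\cI$, and the commutant of $\cI$ in $\cA$ is $\fH$. In particular, the Poisson center of $\cI$ equals $\fH$.
\end{theorem}

\begin{proof}
Setting $V=v$ and $W=v^\dagger$ embeds $\cN^\circ$ into $\widetilde Y^\circ$, because $L$ has simple spectrum and $v_1$ is cyclic there. The image is totally real, of real dimension $n^2+2nd=\dim_\C\widetilde Y^\circ$, so it is Zariski dense.

Let $f\in\cA$ commute with $\cH$. Replacing $g^\dagger$ by $g^{-1}$ extends $f$ to a regular function on $\widetilde Y^\circ$. By Lemma \ref{L:gen} and density, the vector fields $\dot g=L^kg$ annihilate it. Lemma \ref{L:desc} and Proposition \ref{Pr:Y} show that $f$ is the restriction of a polynomial $F(L,V,W)$. We may take its real part and average over $\U(n)$. The invariants of $(L,V,W)$ are generated by the $\tr L^k$ and the entries of the $WL^kV$ \cite{LP}. With the Cayley--Hamilton theorem, this gives $f\in\cI$.

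Suppose now that $f$ commutes with $\cI$, and regard $F$ as an element of $\C[Y]$. By Lemma \ref{L:gen} and density, $dF\wedge dh_1\wedge\dots\wedge dh_n=0$ on $Y^\circ$. Thus $F$ is algebraic over $\C[h]$.

The map $h:Y\to\C^n$ has a polynomial section $\sigma$. Namely, take for $L$ the companion matrix with the coefficients in its last row, and choose $VW$, supported in that row, so that $L+VW$ is the companion matrix of $\kappa L$. The element $F_0=F-F\circ\sigma\circ h$ satisfies a non-trivial relation $\sum_ka_k(h)F_0^k=0$, which we take of minimal degree. Restriction to the section gives $a_0=0$. As $\C[Y]$ is a domain, minimality forces $F_0=0$. Taking real parts, $f\in\fH$. The opposite inclusions are clear.
\end{proof}

\section{Smooth integrals of motion}\label{sec:Sm}

We use three results on smooth functions.
\begin{enumerate}
\item[(S1)] Let $\Phi:M\to M'$ be a proper real-analytic map with semianalytic image, and let $f\in C^\infty(M)$. Suppose that for every $p\in\Phi(M)$ there is $F_p\in C^\infty(M')$ such that $f-F_p\circ\Phi$ vanishes to infinite order on $\Phi^{-1}(p)$. Then $f=F\circ\Phi$ for some $F\in C^\infty(M')$ \cite{BM}.
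\item[(S2)] A smooth invariant function on a linear representation of a compact group is a smooth function of any generating set of the invariant polynomials \cite{Sch}.
\item[(S3)] The ring of smooth germs is flat over the ring of real-analytic germs \cite[Chapter VI]{Mal}.
\end{enumerate}

\subsection{The neighborhood of a level set}\label{ss:loc}

Let $\cE$ be the space of pairs $p=(L,v)$ with $L$ positive definite, and $\varpi:\cN\to\cE$ the projection. It is proper, with semialgebraic image. Fix $p_0\in\varpi(\cN)$, and let $y_1>\dots>y_s$ now denote the distinct eigenvalues of $L$ at $p_0$, with multiplicities $m_1,\dots,m_s$.

For $p$ near $p_0$, choose analytic $n\times m_i$ matrices $E_i(p)$ and $E_i'(p)$ with orthonormal columns. Those of $E_i$ span the spectral subspace of $L$ for the eigenvalues near $y_i$, and those of $E_i'$ span that of $L_d$ for the eigenvalues near $\kappa y_i$. The Hermitian matrices
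\[
X_i=E_i^\dagger(L-y_i)E_i,\qquad X_i'=E_i'^\dagger(\kappa^{-1}L_d-y_i)E_i'
\]
vanish at $p_0$. The constraint \eqref{con} becomes
\be
g=\sum_iE_ig_iE_i'^\dagger,\qquad X_i(p)=g_iX_i'(p)g_i^{-1},\qquad(g_1,\dots,g_s)\in G:=\prod_i\U(m_i).
\label{local}\ee
Thus $\varpi^{-1}(p_0)\simeq G$. The differentials of $X_i$ and $X_i'$ at $p_0$ are the matrices of linear forms
\[
x_i=E_i^\dagger\,dL\,E_i,\qquad x_i'=\kappa^{-1}E_i'^\dagger\,dL_d\,E_i'.
\]
These forms can be dependent when $y_i=\kappa y_k$ for some $i,k$. The following grading controls their relations.

\begin{lemma}\label{L:grad}
There is a grading of $T^*_{p_0}\cE$ by positive real `weights' in which the entries of $x_i$ have weight $y_i$ and those of $x'_i$ have weight $\kappa y_i$. The entries of each single $x_i$ or $x_i'$ are linearly independent.
\end{lemma}

\begin{proof}
A linear combination of all these entries has the form $\tr(A\,dL)+\tr(A'\,dL_d)$, with Hermitian $A$ and $A'$ commuting with $L$ and $L_d$ respectively. It vanishes if and only if $A'=-A$ and $Av=0$. This implies the last claim.

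If the combination vanishes, then $AL=AL_d$ and $A$ commutes with both matrices. Hence $AP_y(L)=AP_y(L_d)$ for every $y$. This matrix again commutes with $L$ and $L_d$ and annihilates $v$. So each relation is a sum of relations among forms of a single weight. The spans of the forms of different weights therefore form a direct sum. We add a complement of this sum to any one summand.
\end{proof}

Fix $j$, and say that a form of weight $y$ has \emph{height} $|\log(y/(\sqrt\kappa\,y_j))|$. For $i<j$ the height of $x_i'$ exceeds that of $x_i$, and for $i>j$ the height of $x_i$ exceeds that of $x_i'$. The matrices
\be
x'_1,\dots,x_j',\ x_j,\dots,x_s
\label{lead}\ee
have pairwise distinct weights, so their entries are jointly independent.

Put $\ell_i=x_i-g_ix_i'g_i^{-1}$. The entries of $x_j$ and $\ell_j$ span the same space as those of $x_j$ and $x_j'$. For $i\neq j$, the part of $\ell_i$ of top height is, up to sign and conjugation, the corresponding member of \eqref{lead}. Hence the entries of $x_j,\ell_1,\dots,\ell_s$ are independent at every point of $G$. This has two consequences. The normal bundle of $\varpi^{-1}(p_0)$ in $\cN$ is
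\[
N=\{(g_1,\dots,g_s,\xi)\in G\times T_{p_0}\cE\mid\ell_i(\xi)=0\text{ for all }i\}.
\]
Moreover, each $X_j$, as a function on $\cN$, is a submersion along $\varpi^{-1}(p_0)$.

\begin{proposition}\label{Pr:lin}
Let $f$ be a smooth function on $N$ which is a homogeneous polynomial of degree $k$ on the fibers. Suppose that, for each $i$, it is invariant under $g_i\mapsto e^{\ri\tau x_i(\xi)}g_i$, $\tau\in\R$. Then $f$ is the restriction of a homogeneous polynomial of degree $k$ in $\xi$ alone.
\end{proposition}

The proof is given in Appendix \ref{sec:A}.

\subsection{The smooth commutants}

Let $O\subset\R^n$ be the open set where the polynomial expressing $\det L$ through $h$ is positive. Let $\mathbf I:\cM_\red\to O\times\R^{nd^2}$ collect the generators of $\cI$, namely $h$ and the entries of the Hermitian matrices $v^\dagger L^kv$, $0\le k<n$.

\begin{theorem}\label{Th:smooth}
Let $f\in C^\infty(\cM_\red)$.
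\begin{enumerate}
\item[(i)] $\{f,\cH\}=0$ if and only if $f=F\circ\mathbf I$ for some $F\in C^\infty(O\times\R^{nd^2})$.
\item[(ii)] $\{f,\cI\}=0$ if and only if $f=F\circ h$ for some $F\in C^\infty(O)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, only the necessity needs proof.

(i) Fix $p_0\in\varpi(\cN)$. We show by induction on $k\geq0$ that there is a polynomial $F_k$ on $\cE$ such that $f-F_k\circ\varpi$ vanishes to order $k$ along $\varpi^{-1}(p_0)$, starting with $F_0=0$. Given $F_k$, the term of degree $k$ of this difference is the function on $N$ given by
\[
f_k(g,\xi)=\lim_{t\to0}t^{-k}(f-F_k\circ\varpi)(g(t),p(t)).
\]
Here $(g(t),p(t))$ is any smooth curve in $\cN$ through $(g,p_0)$ with $\dot p(0)=\xi$, written in the variables \eqref{local}.

Replace $g_i(t)$ by $\exp(\ri\tau X_i(p(t))/t)\,g_i(t)$. The new curve is smooth and lies in $\cN$, and its $i$-th component at $t=0$ is $e^{\ri\tau x_i(\xi)}g_i$. By Lemma \ref{L:gen}(i), the values of $f$ along the two curves agree. Thus Proposition \ref{Pr:lin} applies to $f_k$. Adding the resulting polynomial, evaluated at $p-p_0$, to $F_k$ gives $F_{k+1}$.

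By Borel's lemma, the formal series so constructed is the Taylor series of some $F_{p_0}\in C^\infty(\cE)$. Then (S1) shows that $f$ is the pull-back of a smooth function on $\cE$, which we may average over $\U(n)$. The set $\cE$ is open and closed in the set of pairs $(L,v)$ with $L$ Hermitian and $\det L>0$. Using a partition of unity in the variable $\det L$, we can therefore apply (S2), and obtain (i).

\medskip
(ii) We first prove a division property, in the spirit of \cite{MT}. Put $\omega=dh_1\wedge\dots\wedge dh_n$. We claim that every smooth $1$-form $\zeta$ on $\cN$ with $\zeta\wedge\omega=0$ equals $\sum_kc_k\,dh_k$, with unique smooth coefficients $c_k$.

The operator $\kappa\operatorname{Ad}_{g^{-1}}-1$ is invertible for unitary $g$. So near $\cN$ the equation $\kappa g^{-1}Lg=L+VW$ defines a complex manifold of dimension $n^2+2nd$, which is a complexification of $\cN$. By Proposition \ref{Pr:Y}, $\omega$ has no zeros on $\widetilde Y^\circ$. The points outside $\widetilde Y^\circ$ with regular $L$ form a set of dimension at most $\dim(Y\setminus Y^\circ)+n\le n^2+2nd-2$. Near a point of $\cN$, the matrix $L$ is non-regular only if the holomorphic extension of some $X_j$ is non-regular. Each $X_j$ is a submersion there, so these points also have codimension at least two. Hence the complex zero set of $\omega$ has codimension at least two near $\cN$.

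For an analytic germ $\zeta$, the coefficients $c_k$ exist and are holomorphic off this zero set, and they extend across it by the second Riemann extension theorem. In other words, the sequence of analytic germs $\mathcal O^n\to\Omega^1\to\Omega^{n+1}$, with maps $c\mapsto\sum c_k\,dh_k$ and $\zeta\mapsto\zeta\wedge\omega$, is exact. By (S3) it remains exact with smooth coefficients. The local solutions are unique because $\omega\neq0$ on the dense set $\cN^\circ$, so they glue. This proves the claim.

Now let $\{f,\cI\}=0$. By Lemma \ref{L:gen}(ii), on $\cN^\circ$ we have $f=F^\circ\circ h$, with $F^\circ$ smooth on the open set $h(\cN^\circ)$. Then $df\wedge\omega=0$ on $\cN$, and the claim shows that each $(\partial_kF^\circ)\circ h$ extends smoothly to $\cN$. By induction, $(\partial^\nu F^\circ)\circ h$ has a smooth extension $f_\nu$ for every multi-index $\nu$, and
\be
df_\nu=\sum_kf_{\nu+e_k}\,dh_k,
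\label{fnu}\ee
where $e_k$ is the $k$-th unit multi-index. Each level set of $h$ is semialgebraic and, by Corollary \ref{C:spec}, connected. Any two of its points are therefore joined in it by a continuous, piecewise analytic path, and \eqref{fnu} shows that $f_\nu$ is constant on it. Again by \eqref{fnu}, the Taylor series of $f$ at any point of $h^{-1}(c)$ is that of $\sum_\nu f_\nu|_{h^{-1}(c)}\,(h-c)^\nu/\nu!$. The map $h:\cN\to O$ is proper with semialgebraic image, so Borel's lemma and (S1) complete the proof.
\end{proof}

\begin{corollary}
Every smooth integral of motion of $\cH_\GH$ on $\cM_\GH$ is a smooth function of the traces $\tr J^k$, $1\le k\le n$, and the entries of $w^\dagger J^kw$, $0\le k<n$.
\end{corollary}

\begin{proof}
The frequencies of $\cH_\GH$ are $\frac12\lambda_j^0$. As in Lemma \ref{L:gen}, its smooth integrals are the functions independent of $\theta^0$, which are the smooth integrals of $\Psi^*\cH$. By Theorem \ref{Th:smooth} they are smooth invariant functions of $(L,v)$, and so of $(J,w)$ by \eqref{Psi}. Now apply (S2).
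\end{proof}

\section{Conclusion}\label{sec:Con}

We have shown that the Hamiltonians and the integrals found in \cite{FFM} generate mutual Poisson commutants, among polynomial functions (Theorem \ref{Th:pol}) and among smooth ones (Theorem \ref{Th:smooth}). No list of smooth integrals can therefore go beyond the one given there. The phase space has the global models of Proposition \ref{Pr:cyc} and Theorem \ref{Th:GH}, and the dynamics is linear in the variables of Theorem \ref{Th:AA}.

Some questions remain. The map $\Psi$ changes the particle positions, so it does not identify the dual systems generated by the class functions of $g$. Their Hamiltonians can be read off from \eqref{inverse}, but we have not determined their commutants. We have also not examined whether $F$ in Theorem \ref{Th:smooth} can be chosen real-analytic when $f$ is. Finally, it would be interesting to treat the variants proposed in \cite[Section 7]{FFM}, in which some of the terms $v_\alpha v_\alpha^\dagger$ in \eqref{con} change sign.

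\appendix
\section{Proof of Proposition \ref{Pr:lin}}\label{sec:A}

We start with one unitary group. The following lemma says that its Killing tensors are polynomials in Killing vectors. For compact semisimple groups, this and the normality of the relevant variety appear in \cite{Kil}. We include the short proof for $\U(m)$.

\begin{lemma}\label{L:Kil}
Let $x,x'$ be Hermitian $m\times m$ matrix variables. Consider the homomorphism $\R[x,x']\to C^\infty(\U(m))\otimes\R[x]$ given by $x'\mapsto g^{-1}xg$. Its kernel is generated by the polynomials $\tr x'^k-\tr x^k$, $1\le k\le m$. Its image consists of the functions invariant under $g\mapsto e^{\ri\tau x}g$, $\tau\in\R$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:desc} with $\E=\gl_m(\C)^2$, and with $Z^\circ$ the set of regular pairs in $Z$. The complement of $Z^\circ$ has dimension at most $m+2(m^2-m)-2$, as required. The real points $(g,x,g^{-1}xg)$ are Zariski dense in $\widetilde Z^\circ$ and $Z$ is reduced, which gives the kernel.

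Elements of the image are invariant. Conversely, let $f$ be invariant and homogeneous of degree $k$ in $x$. By considering $x$ with rationally independent eigenvalues, we see that $f$ is invariant under all flows $g\mapsto e^{\ri\tau x^l}g$. These commute with right translations of $g$. By the Peter--Weyl theorem, $f$ is thus a uniform limit of invariant functions of degree $k$ in $x$ that are polynomial in $g$ and $\overline g$. Each of these lies in the image by Lemma \ref{L:desc}. The degree $k$ part of the image is finite-dimensional, hence closed, so it contains $f$.
\end{proof}

We now use the notation of \S\ref{ss:loc}, and eliminate the variables $g_i$ one at a time. Let $S$ be the algebra of real polynomials on $T_{p_0}\cE$, and put $G_{>j}=\prod_{i>j}\U(m_i)$. Write $c_i$ for the collection of polynomials $\tr x_i'^k-\tr x_i^k$, $1\le k\le m_i$. Define the graded algebras
\[
\cR_j=\bigl(C^\infty(G_{>j})\otimes S\bigr)\big/(c_1,\dots,c_j,\ell_{j+1},\dots,\ell_s),\qquad0\le j\le s.
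\]
Then $\cR_0$ is the algebra of smooth fiberwise polynomial functions on $N$, and $\cR_s$ is a quotient of $S$.

Let $D_i$ be differentiation along $g_i\mapsto e^{\ri\tau x_i}g_i$. Since $D_i\ell_i=\ri[x_i,\ell_i]$, it acts on $\cR_j$ for $i>j$. Since $c_j$ lies in the ideal generated by $\ell_j$, there are natural maps $\cR_j\to\cR_{j-1}$, and these commute with $D_i$ for $i>j$. It suffices to prove that
\be
0\longrightarrow\cR_j\longrightarrow\cR_{j-1}\xrightarrow{\ D_j\ }\cR_{j-1}
\label{exact}\ee
is exact for $1\le j\le s$. Indeed, an element of $\cR_0$ killed by all $D_i$ then lies successively in $\cR_1,\dots,\cR_s$.

Fix $j$, and complete the entries of \eqref{lead} to a basis of $T^*_{p_0}\cE$ consisting of weight vectors. Extend the height additively to monomials. By Kostant's theorem \cite{Ko}, each $\R[x_i']$ is a free graded module over $\R[\tr x_i',\dots,\tr x_i'^{m_i}]$. Hence there is a set $\mathcal B\subset S$, with elements homogeneous in both degree and height, such that $S$ has the basis
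\be
\beta\cdot\bigl(\text{monomial in }x_j,\ x_j',\ \tr x_i'^k\ (i<j,\ k\le m_i),\ x_i\ (i>j)\bigr),\qquad\beta\in\mathcal B.
\label{basis}\ee
In \eqref{basis}, replace $\tr x_i'^k$ by $\tr x_i'^k-\tr x_i^k$ for $i<j$, and $x_i$ by $\ell_i$ for $i>j$. This adds only terms of the same degree and strictly smaller height, with coefficients in $C^\infty(G_{>j})$. The change is unitriangular in each degree. So the new elements form a basis of $C^\infty(G_{>j})\otimes S$ over $C^\infty(G_{>j})$, and also of $C^\infty(G_{>j-1})\otimes S$ over $C^\infty(G_{>j-1})$. Passing to the quotients, we obtain
\[
\cR_j=\bigoplus_{\beta\in\mathcal B}\bigl(C^\infty(G_{>j})\otimes\R[x_j,x_j']/(c_j)\bigr)\beta,\qquad
\cR_{j-1}=\bigoplus_{\beta\in\mathcal B}\bigl(C^\infty(\U(m_j)\times G_{>j})\otimes\R[x_j]\bigr)\beta.
\]
Both maps in \eqref{exact} act on the coefficients of each $\beta$ separately. On these coefficients, exactness is Lemma \ref{L:Kil} with parameters in $G_{>j}$. Smooth dependence on the parameters is automatic, since the graded pieces of $\R[x_j,x_j']/(c_j)$ are finite-dimensional. This proves \eqref{exact}, and with it Proposition \ref{Pr:lin}.\qed

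\end{document}
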